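\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage[english]{babel}

\begin{document}

\title{Static Barriers Account for the Anomalous Isotopic Effect of Tunneling States in NbTi-H/D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The saturated heat release of NbTi-D is nine times that of NbTi-H, although the standard tunneling estimate makes it six times smaller. This inversion has been attributed to barriers that collapse under thermal stress during cooling. We show that it follows quantitatively from barriers that depend on neither temperature nor isotope. First we derive sharp isotope inequalities for every uniform ensemble in which barrier height and width increase, in distribution, with the tunneling action. We then allow a cutoff and fix the ensemble from the hydrogen data. For the anomalous systems, the H/D ratio must lie in the range 0.54--0.94 for the freezing temperature and 0.076--0.23 for the maximum heat release. The measured ratios are 0.63 and 0.11; the previously calculated ones were 2.0 and 6.6. Finally, we bound the heat that temperature-dependent barriers can store in a thermal cycle. For broad stress distributions, and for any distribution with an ordinary low-temperature expansion law, the bounds lie below the NbTi-D data.
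\end{abstract}

\maketitle

\section{Introduction}

A glass cooled quickly from $T_1$ to $T_0$ releases heat at a rate proportional to $(T_1^2-T_0^2)/t$ \cite{Zimmermann}, as expected for the two-level systems (TLSs) of the standard tunneling model (STM) \cite{Anderson,Phillips}. The signal saturates when $T_1$ exceeds a freezing temperature $T^*$, which measures the barrier height of the systems relaxing at time $t$ \cite{Parshin}.

Sahling, Abens, Katkov and Osipov \cite{SAKO} measured this effect for H and D in the same NbTi host. They found ``normal'' TLSs, for which deuteration halves $T^*$ as expected. They also found ``anomalous'' TLSs, for which it raises $T^*$ from 32 to 51~K. The H/D ratio of the anomalous heat release differs from their STM estimate by a factor of 60.

Their interpretation has two parts. The first is a cutoff in the distribution of tunneling parameters, which deuteration moves across the experimental time window. This explains the spectral densities, and we retain it. The second is a reduction of the barriers by about 1500~K during cooling, caused by random thermal stress. The authors considered a static alternative, namely a second kind of well with a large zero-point energy, but rejected it because that energy seemed to have the wrong mass dependence. The stress picture was later extended to organic glasses \cite{SKKO}. Neither paper calculates the inverted ratios of the freezing temperature and of the maximum heat release, and we know of no later calculation of them.

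Additional populations of static high barriers have been used for defects in other glasses \cite{Heuer}. Recent work treats the fast tunneling of H and D in niobium \cite{Pritchard} and the freezing of TLSs in amorphous detectors \cite{Bloch}, but not this anomaly.

Here we obtain three results. We replace the single STM estimate of the isotopic effect by sharp inequalities that hold for a wide class of barrier distributions. We show that, within this class, the hydrogen data require an inverted effect of the observed size. We also derive upper bounds on the heat release in the stress picture, which the deuterium data exceed.

\section{Model}

We set $k_B=1$ and use the rate laws of Refs.~\cite{SAKO,Parshin}. An independent TLS with splitting $E$ and barrier $V$ relaxes by one-phonon tunneling and by activation,
\begin{equation}\label{rates}
\Gamma_t=\nu_\mu E\coth\frac{E}{2T}\,e^{-2\lambda},\qquad
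\Gamma_a=\tau_0^{-1}e^{-V/T},
\end{equation}
where
\begin{equation}\label{action}
\lambda=\sqrt{\mu}\,s,\qquad s=\frac{d}{\hbar}\sqrt{2m_HV},\qquad \mu=\frac{m}{m_H}.
\end{equation}
The reduced action $s$ is the same for both isotopes. For a general barrier shape, Eq.~(\ref{action}) defines the effective width $d$. The prefactor is $\nu_\mu=A\epsilon^2$, where $A$ is the phonon coupling constant and $\epsilon e^{-\lambda}$ the tunneling amplitude. As in Ref.~\cite{SAKO}, electrons and thermally assisted tunneling are left out.

A \emph{population} has uniform density $P\,dE\,ds$, possibly ending at a cutoff $s_m$. At given $s$ the barrier may have any distribution independent of $E$. We denote its quantile function by $V(s,q)$, $0<q<1$. The population is called \emph{ordered} if, for every $q$,
\begin{equation}\label{order}
V(s,q)\ \text{is nondecreasing in } s,\qquad V(s,q)/s^2\ \text{is nonincreasing in } s.
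\end{equation}
Since $d\propto s/\sqrt V$, this says that slower barriers are, in distribution, neither lower nor narrower than faster ones.

All laws $V\propto s^\kappa$ with $0\le\kappa\le2$ are ordered, and so are their mixtures. They include fixed width ($\kappa=2$, used in Ref.~\cite{SAKO}), soft potentials ($\kappa=4/3$ \cite{Parshin}), and harmonic wells of fixed stiffness ($\kappa=1$ \cite{Tielburger}).

Let $f(x)=(e^x+1)^{-1}$. The excess occupation $\delta n=n-f(E/T)$ obeys the usual equation of freezing theory \cite{Huse,Langer},
\[
\frac{d\,\delta n}{dt}=-\Gamma\,\delta n-\frac{df}{dt},\qquad \Gamma=\Gamma_t+\Gamma_a.
\]
Start in equilibrium at $T_0$, heat to $T_1$, wait, and cool back. Integration along the two legs gives
\begin{equation}\label{cycle}
\delta n=\int_{T_0}^{T_1}\partial_Tf(E/T)\,S(T)\,dT,\qquad
S(T)=e^{-N_<(T)}\left[1-e^{-N_>(T)}\right].
\end{equation}
Here $N_>(T)$ is $\int\Gamma\,dt$ over the time spent above $T$, and $N_<(T)$ is the same integral over the cooling from $T$ to $T_0$. To store heat, a system must relax above $T$ and fail to relax below $T$.

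For a static barrier, tunneling at $T_1$ is at least as fast as at $T_0$. A wait much longer than the observation time $t$ therefore gives $N_>\gg1$. We make the standard approximations of neglecting tunneling during the cooling and activation at $T_0$. With $R(T)=|dT/dt|$ we then have
\begin{equation}\label{N}
S=e^{-N_V(T)},\qquad N_V(T)=\int_0^T\frac{e^{-V/u}}{\tau_0R(u)}\,du .
\end{equation}
For the heat release $\dot Q$ per unit volume, $J_\mu=t\dot Q$ is
\begin{equation}\label{J}
J_\mu(T_1,T_0,t)=\frac{P}{\sqrt\mu}\int_0^\infty\! E\,dE\int_0^{\sqrt\mu\,s_m}\! d\lambda\int_0^1\! dq\;
\delta n\big(E,V(\lambda/\sqrt\mu,q);T_1,T_0\big)\,y\,e^{-y},
\end{equation}
where $y=\nu_\mu tE\coth(E/2T_0)\,e^{-2\lambda}$.

We assume that $R(T)/T$ does not increase with $T$, which covers constant-rate and exponential cooling. Substituting $u\to cu$ in Eq.~(\ref{N}) then gives $N_{cV}(cT)\ge N_V(T)$ for $c\ge1$. Moreover, $N_V$ decreases with $V$. Since $\partial_Tf>0$,
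\begin{equation}\label{props}
\frac{\partial\,\delta n}{\partial V}\ge0,\qquad
\delta n(cE,cV;cT_1,cT_0)\le\delta n(E,V;T_1,T_0).
\end{equation}
Define the freezing temperature at action $s$ by
\[
T^*(s)^2=\int_0^1dq\int_0^\infty2T\,e^{-N_{V(s,q)}(T)}\,dT .
\]
By the same two facts, raising the barriers by factors between 1 and $c$ raises $T^*$ by a factor between 1 and $c$. Condition (\ref{order}) gives $V(rs,q)\le V(s,q)\le r^{-2}V(rs,q)$ for $r\le1$. Hence
\begin{equation}\label{Tbound}
r^2\,T^*(s)\le T^*(rs)\le T^*(s),\qquad 0<r\le1.
\end{equation}

For numerical comparisons we use the logarithmic approximation with which the data were analyzed. The factor $ye^{-y}$ selects a window of width about 1 around $\lambda_Q\approx18$, where $\lambda_Q$ is defined by $y=1$ at $E=T^*+T_0$. We evaluate $V$ there and use $\int ye^{-y}d\lambda=1/2$ and $\int E\,\partial_Tf\,dE=\pi^2T/6$. For a window below the cutoff this gives
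\begin{equation}\label{Jlog}
J=\frac{\pi^2}{24}P_Q\int_{T_0}^{T_1}2T\,\overline S(T)\,dT,\qquad
J^{max}=\frac{\pi^2}{24}P_Q\,(T^{*2}-T_0^2),\qquad P_Q=\frac{P}{\sqrt\mu}.
\end{equation}
The bar denotes the average over the systems in the window.

To estimate the error, take $T^*\propto s^\kappa$, sharp freezing and $T_0\ll T^*$. Equation (\ref{J}) becomes
\[
J^{max}\propto\int dy\,e^{-y}\int dx\,x f(x/\theta),\qquad \theta=\left[1+\frac{\ln(x/y)}{2\lambda_Q}\right]^\kappa .
\]
Its first relative correction is $(\kappa/2\lambda_Q)(1+2\gamma+2\langle\ln x\rangle)=1.6\kappa/\lambda_Q$. Here $\gamma$ is Euler's constant, and $\langle\ln x\rangle=0.55$ is taken with weight $xf(x)$. The apparent $T^*$ thus rises by about $4.5\kappa$ percent.

\section{Experimental input}

No new measurements are reported. Table~\ref{data} collects the published fit parameters for about 9\% H or D, with $T_0=1.34$~K and $t=30$~min \cite{SAKO}. Spectral densities are given throughout in units of $10^{44}$~J$^{-1}$m$^{-3}$. The density $P_C$ comes from the heat capacity, measured on a 10~s time scale at slightly higher concentrations. We adopt the value $\tau_0=2\times10^{-13}$~s of that work.

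\begin{table}[ht]
\caption{Parameters from Ref.~\cite{SAKO}. The subscripts $n$ and $a$ label the normal and anomalous parts of the heat release.}\label{data}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $P_C$ & $P_Q$ & $P_{Qn}$ & $P_{Qa}$ & $T_n^*$ (K) & $T_a^*$ (K) & $A$ (s$^{-1}$K$^{-3}$)\\
\hline
H & 120 & 45 & 28 & 17 & 5.9 & 32 & $2.1\times10^5$\\
D & 86 & 84 & 18.4 & 65.6 & 3.1 & 51 & $4.8\times10^5$\\
\hline
\end{tabular}
\end{table}

NbTi-H also shows a short exponential transient, which Ref.~\cite{SAKO} identifies with the cutoff. Its decay time grows as $(T_1+T_0)^{1.3}$ and then saturates. The reported decay time, tunneling parameter and freezing temperature are
\begin{equation}\label{edge}
\tau_e\approx10^2\ \text{s},\qquad s_e=17,\qquad T_e^*=64\ \text{K}.
\end{equation}
The last number does not enter the isotope comparison made in Ref.~\cite{SAKO}. It is essential below.

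\section{Results and Discussion}

\subsection{Heat release without a cutoff}

Take an ordered population with $s_m=\infty$, and let $t'=t\nu_1/\nu_\mu$. We compare hydrogen with an isotope of mass ratio $\mu>1$ directly in Eq.~(\ref{J}), without the logarithmic approximation. Write $V'=V(\lambda/\sqrt\mu,q)$. By Eq.~(\ref{order}),
\[
V'\le V(\lambda,q)\le\mu V' .
\]
Equation (\ref{props}) then gives
\[
\delta n(E,V';T_1,T_0)\le\delta n\big(E,V(\lambda,q);T_1,T_0\big)\le\delta n(E/\mu,V';T_1/\mu,T_0/\mu).
\]
We integrate all three terms with the hydrogen weight $PEye^{-y}$. On the left, $y$ equals that of the heavy isotope at time $t'$. On the right we put $E=\mu E'$. Then $E\,dE=\mu^2E'dE'$, and $y$ equals that of the heavy isotope at time $\mu t'$ and temperature $T_0/\mu$. Therefore
\begin{equation}\label{main}
\sqrt\mu\,J_\mu(T_1,T_0,t')\;\le\;J_1(T_1,T_0,t)\;\le\;\mu^{5/2}J_\mu(T_1/\mu,T_0/\mu,\mu t').
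\end{equation}
Both constants are sharp. The left inequality is an equality for $\kappa=0$, and the right one for $\kappa=2$ with $R\propto T$.

The STM estimate of Ref.~\cite{SAKO} is the upper end of this interval. For the normal systems, allowing for the change of $T_0$, the bound on the saturated H/D ratio is
\[
2^{5/2}\,\frac{3.1^2-0.67^2}{3.1^2-1.34^2}=6.6,
\]
and the measured 6.3 obeys it. For the total signal the measured ratio is 0.11, thirteen times below the lower bound $\sqrt2$. No ordered choice of heights and widths can therefore explain the data with a uniform density in $s$.

\subsection{Barrier distribution from the heat capacity and heat release of NbTi-H}

We use the three components identified in Ref.~\cite{SAKO}, but treat each as a static ordered population:
\begin{itemize}
\item[I.] $P=28$, with $T^*=5.9$~K in the hydrogen window;
\item[II.] $P=17$, with $T^*=32$~K in the hydrogen window;
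\item[III.] $P=120-45=75$, with a cutoff and $T^*(s_e)=64$~K.
\end{itemize}
The barrier distributions are otherwise arbitrary.

A cutoff independent of $E$ would give a decay time proportional to $1/E$. To accommodate the observed growth we identify $E$ with $T_1+T_0$, as in Ref.~\cite{SAKO}, and set
\begin{equation}\label{cut}
s_m(E)=17+1.15\ln(E/65\,\text{K}),\qquad 9\ \text{K}\le E\le65\ \text{K}.
\end{equation}
Outside this range $s_m$ is held constant. Equation (\ref{cut}) is an empirical input, and we do not derive it. Apart from the value $s_e=17$, it serves only to check on which side of the cutoff each experiment lies.

The longest relaxation times in population III are
\begin{equation}\label{tauD}
\tau_H(E)=\frac{e^{2s_m(E)}}{\nu_1E\coth(E/2T)},\qquad
\tau_D(E)=\frac{\nu_1}{\nu_2}\,\tau_H(E)\,e^{2(\sqrt2-1)s_m(E)}.
\end{equation}
We fix $\nu_1$ by $\tau_H(65\,\text{K})=\tau_e$ at $T_0$. Taking $\epsilon\propto\mu^{-1/2}$, as for a vibration frequency, Table~\ref{data} gives $\nu_2/\nu_1=1.14$. There are three consequences.

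In the hydrogen heat capacity ($T\le1$~K, $E\approx2.4T$), $\tau_H\ge24$~s. The cutoff lies beyond the measuring time, so all three populations count and $P_C^H\simeq120$.

In the hydrogen heat release, $\tau_H\le100$~s at every energy. Population III has relaxed by 30~min, leaving $P_Q^H=45$.

For deuterium, $\tau_D$ is $1.3\times10^6$~s at $E=9$~K and $1.1\times10^8$~s at 65~K. It exceeds $10^6$~s at all relevant energies, whereas the longest run lasted $10^5$~s. The $1/t$ law therefore holds throughout, and
\begin{equation}
P_C^D=P_Q^D=\frac{120}{\sqrt2}=85,\qquad P_{Qn}^D=\frac{28}{\sqrt2}=19.8,\qquad P_{Qa}^D=\frac{17+75}{\sqrt2}=65.
\end{equation}
These values agree with Table~\ref{data}. This step is the cutoff argument of Ref.~\cite{SAKO}, and it needs no change of the barriers.

\subsection{Isotopic effect of the anomalous systems}

At 30~min, deuterium probes population III at the action $\lambda_Q/\sqrt2\equiv rs_e$. Dividing $e^{2\lambda_Q}=\nu_2E_Dt$ by $e^{2s_e}=\nu_1E_e\tau_e$, with $E_e=65$~K, we find
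\begin{equation}\label{r}
r=\frac{1}{\sqrt2}\left[1+\frac{1}{2s_e}\ln\frac{\nu_2E_Dt}{\nu_1E_e\tau_e}\right].
\end{equation}
For any $E_D$ between 33 and 65~K, which covers the range found below, $r=0.76$--$0.77$. We use 0.76. Even a tenfold error in $\tau_e$ would change $r$ by only 0.05. For population II both isotopes are observed at the same time, so $r=1/\sqrt2$ to logarithmic accuracy. Equation (\ref{Tbound}) now gives
\begin{equation}\label{TD}
37\ \text{K}\le T^{*D}_{\rm III}\le64\ \text{K},\qquad 16\ \text{K}\le T^{*D}_{\rm II}\le32\ \text{K}.
\end{equation}

The fit of Ref.~\cite{SAKO} describes the anomalous signal by one freezing temperature. Matching the saturated value in Eq.~(\ref{Jlog}), we obtain
\begin{equation}\label{Teff}
(T_a^{*D})^2=\frac{75\,(T^{*D}_{\rm III})^2+17\,(T^{*D}_{\rm II})^2}{92},\qquad
34\ \text{K}\le T_a^{*D}\le60\ \text{K}.
\end{equation}
The measured value is 51~K, and the STM estimate was 16~K. For the maximum heat release,
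\begin{equation}\label{Qratio}
\frac{\dot Q^{max}_{aH}}{\dot Q^{max}_{aD}}=\frac{17\sqrt2}{92}\,
\frac{(32\ \text{K})^2-T_0^2}{(T_a^{*D})^2-T_0^2}\in[0.076,\,0.23].
\end{equation}
Thus every ordered choice of the three populations makes deuterium release 4 to 13 times more anomalous heat than hydrogen. No deuterium heat release data entered this conclusion.

Table~\ref{res} compares these results with experiment. Harmonic wells ($\kappa=1$) leave no free parameter and give $T_a^{*D}=45$~K. A common exponent $\kappa=0.55$ for populations II and III reproduces the measured 51~K. With $\kappa=2$ for population I, the agreement found in Ref.~\cite{SAKO} for the normal systems is unchanged.

\begin{table}[ht]
\caption{H/D ratios for the anomalous systems. The zero-point energy is $E_0=V/\lambda$. At equal times its ratio equals that of $T^*$ to logarithmic accuracy, so the last row is not an independent test.}\label{res}
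\begin{tabular}{|c|c|c|c|c|}
\hline
Quantity & Experiment \cite{SAKO} & STM \cite{SAKO} & Any ordered populations & $\kappa=1$\\
\hline
$P_{Qa}$ & 0.26 & 1.41 & 0.26 & 0.26\\
$T_a^*$ & 0.63 & 2.0 & 0.54--0.94 & 0.71\\
$\dot Q_a^{max}$ & 0.11 & 6.6 & 0.076--0.23 & 0.13\\
$E_{0a}$ & 0.66 & 2.0 & 0.54--0.94 & 0.71\\
\hline
\end{tabular}
\end{table}

It is now clear why static wells seemed to fail. The ratio $E_{0a}^H/E_{0a}^D=63.6/96.5=0.66$ compares population II in hydrogen with a signal dominated by population III in deuterium. The proper hydrogen counterpart of the deuterium signal is the transient (\ref{edge}).

The condition $N_V(T^*)\approx1$ reads $V/T^*=\ln(T^{*2}/\tau_0RV)$ \cite{Parshin}. The barriers tabulated in Ref.~\cite{SAKO} correspond to $R\approx0.01$~K/s. With this rate, $T_e^*=64$~K means $V_e\approx2200$~K and $E_0^H=V_e/s_e\approx130$~K. The ratio within one population is therefore
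\begin{equation}
E_0^H/E_0^D\approx130/96.5=1.35,
\end{equation}
close to the harmonic value $\sqrt2$. The corresponding barrier has height 0.19~eV and effective width 1.8~\AA, which are ordinary atomic values.

\subsection{Temperature-dependent barriers}

We turn to the stress picture \cite{SAKO,SKKO}. There, thermal stress shifts the barriers linearly \cite{Eyring} and leaves the splittings unchanged. We take the shift to be reversible and write
\[
V(T)=V_c+\delta V(T),\qquad \delta V(T_0)=0.
\]
Each run is assumed to follow an earlier one, so the systems with 30~min relaxation times start in equilibrium at $T_0$.

In this picture all deuterium systems have $E_0=6.9$~K. Those seen at 30~min have $V_c=\lambda_QE_0\lesssim125$~K. Systems with $V_c>150$~K relax more than a thousand times more slowly and contribute negligibly. Above 5~K the tunneling rate, proportional to $e^{-2V/E_0}$, is far below $\Gamma_a$. The systems must therefore be excited at $T_1$ by activation, and the factor $1-e^{-N_>}$ in Eq.~(\ref{cycle}) can no longer be dropped.

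We choose limits favorable to the stress picture:
\begin{equation}\label{limits}
V_c\le150\ \text{K},\qquad R\le0.1\ \text{K/s},\qquad t_w\le10^6\ \text{s}.
\end{equation}
Here $t_w$ is the duration of the whole cycle, so $\ln(t_w/\tau_0)\le\ell\equiv43.1$. Temperatures and barriers below are in kelvin.

We say that the barriers are of class $p$ if, for each system, either $\delta V\le0$ throughout or $\delta V(T)/T^p$ is nondecreasing. Class 0 contains every monotone law. Class 1 contains the linear law used for the estimate in Ref.~\cite{SAKO}. Class 2 contains stresses produced by an expansion coefficient $\alpha_1T+\alpha_3T^3$ whose two terms have the same sign.

The quantity to be bounded is the stored fraction
\begin{equation}\label{F}
F(T_1)=\frac{24J}{\pi^2P_Q(T_1^2-T_0^2)}=\frac{1}{T_1^2-T_0^2}\int_{T_0}^{T_1}2T\,\overline S(T)\,dT .
\end{equation}
The published fit for NbTi-D gives $F\approx65.6/84=0.78$ for $T_n^*\ll T_1<T_a^*$. We shall use the inequality
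\begin{equation}\label{elem}
\int_0^Te^{-V/u}\,du\ge\frac{T^2e^{-V/T}}{V+2T},
\end{equation}
which follows by differentiating both sides. Where it is applied, the part of the integral below $T_0$ is of order $e^{-110}$ or less and is omitted.

\subsubsection{Broad distribution of stresses}

Let $p=0$ or 1. Suppose that, at given $V_c$ and $T$, the shift $x=\delta V(T)$ has a nonincreasing density $g(x)$ on $x>0$. This holds for the centered Gaussian stresses proposed in Ref.~\cite{SAKO}, whatever their width, when they act on a flat or decreasing distribution of unstressed barriers.

Fix $T\ge150/29$ and put $x_-=29T-V_c\ge0$. If $x\le x_-$, the barrier stays below $29T$ during the rest of the cooling. Equations (\ref{limits}) and (\ref{elem}) then give
\[
N_<\ge\frac{Te^{-29}}{31\,\tau_0\times0.1\ \text{K/s}}>0.4\,T .
\]
Such a system loses its heat on the way down.

Next let $T_p=T_1$ for $p=0$ and $T_p=T$ for $p=1$. If $x>0$, then $V(u)/u\ge V_c/T_1+x/T_p$ for $T\le u\le T_1$. Hence
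\[
N_>\le e^{-(x-x_+)/T_p},\qquad x_+=T_p(\ell-V_c/T_1)>x_- .
\]
A system with $x$ well above $x_+$ is never excited. Combining the two estimates,
\[
S\le e^{-0.4T}+h(x),\qquad
h(x)=\begin{cases}0,&x\le x_-,\\ \min\{1,e^{-(x-x_+)/T_p}\},&x>x_-.\end{cases}
\]

Put $X=x_++T_p$. Then $0\le h\le1$ and $\int h\,dx=X-x_-$. Because $g$ is nonincreasing, moving the weight of $h$ to the left can only increase $\int gh\,dx$. Also, the mean of $g$ on $(x_-,X)$ is at most its mean on $(0,X)$, which is at most $1/X$. Thus
\[
\int gh\,dx\le\int_{x_-}^Xg\,dx\le1-\frac{x_-}{X}.
\]
The right side increases with $V_c$, so we may set $V_c=150$:
\begin{equation}\label{Sbound}
\overline S(T)\le1-\frac{29T-150}{T_p\,(44.1-150/T_1)}+e^{-0.4T}.
\end{equation}
For $T<150/29$ the right side exceeds 1, so the bound holds at all $T$. We may thus extend the integral in Eq.~(\ref{F}) to zero, and obtain
\begin{equation}\label{Fbound}
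F(T_1)\le1+\frac{12.5}{T_1^2}-\frac{1}{44.1\,T_1-150}\times
\begin{cases}\frac{58}{3}T_1-150,&p=0,\\[1mm] 29\,T_1-300,&p=1,\end{cases}
\end{equation}
whenever the right side is below 1.

At $T_1=30$~K, well below $T_a^*$, this gives $F\le0.65$ for arbitrary monotone laws and $F\le0.53$ for class 1. At 50~K the bounds are 0.61 and 0.45. All lie below 0.78, although the margin for $p=0$ is modest and relies on the published fit. The static model with $\kappa=0.55$ gives $F(30\,\text{K})=0.74$.

\subsubsection{Arbitrary distribution of stresses}

For class 2 no assumption on the distribution is needed. Let $z=\delta V(T)/T\ge0$ and $k=T/10\ge1$. Then $\delta V(u)/u\ge z$ for $u\ge T$, and $\delta V(u)/u\le z/k$ for $u\le10$. Hence
\[
N_>\le\frac{t_w}{\tau_0}\,e^{-z},\qquad N_<\ge N_0\,e^{-z/k},\qquad N_0=8.9\times10^6,
\]
where $N_0$ follows from Eq.~(\ref{elem}) with $V=150$ and $T=10$. With $v=N_0e^{-z/k}$,
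\begin{equation}\label{p2}
S(T)\le N_>e^{-N_<}\le\frac{t_w}{\tau_0}\,\frac{v^ke^{-v}}{N_0^k}\le\frac{t_w}{\tau_0}\left(\frac{k}{eN_0}\right)^k .
\end{equation}
Systems with $\delta V\le0$ have $S\le e^{-N_0}$ and obey the same bound.

This gives $S(30)<0.01$ and $S(40)<4\times10^{-9}$. By Eq.~(\ref{cycle}), $S$ is nonincreasing in $T$. For every $T_1$ up to room temperature, therefore,
\begin{equation}
\int_{T_0}^{T_1}2T\,\overline S\,dT<910\ \text{K}^2 .
\end{equation}
The measured saturated value is $(65.6/84)\times51^2\approx2030$~K$^2$, more than twice as large.

Making the barrier rise very early does not help either. If $V(u)/u\ge50$ for $T\le u\le T_1$, then $S(T)\le e^{\ell-50}\approx10^{-3}$. The law $V=140+3300\,e^{-16.5/T}$, fitted to epoxy resin in Ref.~\cite{SKKO}, satisfies this condition between 5 and 50~K. Applied to NbTi-D, it would give $F(30\,\text{K})<0.03$.

These bounds do not cover irreversible stresses or stresses that change the splittings. Nor do they exclude a narrow distribution tuned so that $V(T)/T$ stays between about 30 and 45 over the whole temperature range. Static barriers need no such tuning: they are excited at $T_1$ by the same tunneling process that empties them at $T_0$.

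\section{Conclusion}

The inverted isotopic effect in NbTi-H/D is compatible with a fixed set of double wells. Without a cutoff, ordered populations obey the sharp inequalities (\ref{main}), and no inversion is possible. With the cutoff seen in NbTi-H, the same ordering forces an inversion. The measured ratios of freezing temperature and heat release fall within the calculated intervals. For harmonic wells, the earlier discrepancy of a factor of 60 in the heat release shrinks to about 20\%.

Reversible thermal stress, in the forms covered by Eqs.~(\ref{Fbound}) and (\ref{p2}), stores less heat than is observed. The growth of the cutoff with energy, Eq.~(\ref{cut}), remains an input whose microscopic origin we have not established.

The static picture makes two further predictions. First, the slope of the NbTi-D heat release against $T_1^2$ should fall by $17/92\approx18\%$ when population II freezes, between 16 and 32~K. Second, if Eq.~(\ref{cut}) is a property of the host, NbTi-D should show its own cutoff. By Eq.~(\ref{tauD}) it should appear after about $10^6$~s for $T_1\approx8$~K and shift as $(T_1+T_0)^{2.25}$.

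\end{document}
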